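\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}^{*}}

\begin{document}
\title{A Short Proof of the Structure Theorem for Complex Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branner and Dias proved that each choice of combinatorial and analytic
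invariants is realized by exactly one monic centered polynomial vector field
in $\C$. We give a proof in which a single Cauchy estimate replaces all local
analysis at the equilibrium points.
\end{abstract}

\section{History/Motivation}

A polynomial vector field can be viewed as a dynamical system, as a meromorphic
differential, or as a complete flat surface. Each view has a literature that
bears on the classification.

The dynamical view is that of Douady, Estrada and Sentenac \cite{DES}, who
classified the structurally stable vector fields. Branner and Dias \cite{BD}
admitted homoclinic separatrices and multiple equilibrium points, and obtained
the Structure Theorem (Theorem \ref{main} below). To realize given invariants,
they glue strips, half-planes and half-cylinders into an open Riemann surface.
The difficulty is to show that this surface can be closed up by adding points
at which the vector field vanishes. For this they build separate charts at
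sources and sinks, at centers, and at multiple points. The last kind requires
Fatou coordinates, the measurable Riemann mapping theorem, a distortion
estimate and an index computation. Related realization theorems are in
\cite{DG} for rational vector fields and in \cite{GR} for real coefficients.

For meromorphic differentials, the decomposition into strips, half-planes and
cylinders is classical \cite{Jen,Str}. Boissy \cite{Boi} glues such pieces and
describes flat models of the poles: a cylinder for a simple pole, a cone for a
higher order pole without residue, and cyclic covers of a surface uniformized by
$z+\log z$ otherwise. The shortest earlier route to the Structure Theorem that
we know is to match each puncture of the glued surface with one of these
models, check the genus, and uniformize the resulting compact surface. Bridgeland
and Smith \cite[\S4.6]{BS} control the punctures by comparison with a
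differential that is already given.

For complete flat surfaces, Huber's theorem \cite{Hub} and the completeness
lemma of MacLane and Voss \cite[p.~89]{Oss} turn metric completeness into the
existence of punctures and poles. These results contain the difficulty, and we
do not use them.

The proof given here keeps the gluing construction of \cite{DES,BD} but never
compactifies the surface. Instead we embed the open surface in the sphere,
knowing nothing about the complement. Near that complement the vector field can
be integrated over very large discs of complex time, with bounded solutions. By
Cauchy's estimate it tends to zero there, and it is therefore a polynomial.
This is Proposition \ref{key}. It needs no charts or models at the equilibrium
points, and does not distinguish their types, multiplicities or residues.

The statement of that proposition also follows from \cite{Hub,Oss}, and
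estimates on large flat discs are a familiar device in minimal surface theory
\cite{Oss}. Our contribution is the direct proof and its use in the
classification. The uniqueness argument is the classical one (compare
\cite{DES,BD,KR}), and is written out so that no result of \cite{DES} or
\cite{BD} has to be quoted.

The paper is arranged as follows. Section \ref{prelim} fixes notation and states
the two classical theorems that we use. Sections \ref{comb} and \ref{anal}
define the invariants, and Section \ref{uniq} shows that they determine the
vector field. The Structure Theorem is stated in Section \ref{statement}, and
existence is proved in Sections \ref{surface}--\ref{final}.

\section{Preliminaries/Definitions}
\label{prelim}

Fix $d\geq2$. Let $\Xi_d$ be the set of vector fields $\xi_P=P(z)\frac{d}{dz}$,
where $P$ has degree $d$ and is monic and centered (it has no $z^{d-1}$ term).
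Labels $\ell$ belong to $\Z/(2d-2)$. The letter $k$ is reserved for odd labels
and $j$ for even ones, and $\delta_\ell=\exp(\pi i\ell/(d-1))$. Put
\[
 Y_P=\rs\setminus P^{-1}(0),\qquad \omega_P=\frac{dz}{P(z)}.
\]
The form $\omega_P$ is holomorphic on $Y_P$. It has order $d-2$ at $\infty$ and
no zeros elsewhere. Its local primitives are the \emph{rectifying coordinates},
in which $\xi_P$ is the unit horizontal field. The flat metric $|\omega_P|$ is
complete on $Y_P$, since $P(z)=O(|z-\zeta|)$ at each root $\zeta$.

Near infinity, the primitive $\int_\infty^z\omega_P\sim -z^{1-d}/(d-1)$ is a
branched covering of degree $d-1$ of a small disc. The real diameter lifts to
$2d-2$ arcs, with asymptotic directions $\delta_\ell$.

\begin{definition}
The \emph{separatrix} $s_\ell$ is the trajectory of $\dot z=P(z)$ containing the
arc with direction $\delta_\ell$. The small sector at $\infty$ between
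$s_{\ell-1}$ and $s_\ell$ is the \emph{end} $e_\ell$. A separatrix is
\emph{homoclinic} if it tends to $\infty$ in both time directions, and it
\emph{lands} if it tends to a root of $P$ in one of them. The closure in $\rs$
of the union of the separatrices is denoted $\Gamma_P$, and the components of
$\rs\setminus\Gamma_P$ are the \emph{zones}.
\end{definition}

The flow enters $\infty$ along $s_j$ and leaves it along $s_k$. Odd ends are
rectified to upper half-discs and even ends to lower half-discs. Thus
\begin{equation}
\label{sides}
\text{$e_k$ is on the left of $s_{k-1}$ and $s_k$,}\qquad
\text{$e_j$ is on the right of $s_j$ and $s_{j-1}$.}
\end{equation}
A trajectory that is not defined for all real time reaches $\infty$ in finite
time, and is therefore a separatrix.

Besides elementary complex analysis and surface topology, we use the following
two theorems.

\begin{theorem}[Koebe; see {\cite[Chapter III]{AS}} or \cite{Hem}]
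\label{koebe}
A connected Riemann surface homeomorphic to an open subset of the sphere is
biholomorphic to a domain in $\rs$.
\end{theorem}

\begin{theorem}[Rad\'o \cite{Rad}; see {\cite[Theorem 12.14]{Rud}}]
\label{rado}
A continuous function on a domain in $\C$ that is holomorphic off its zero set
is holomorphic.
\end{theorem}

Theorem \ref{koebe} takes the place of the uniformization of the compact surface
in earlier proofs. It gives no information about the complement of the domain.
Theorem \ref{rado} is only a convenience; see Remark \ref{norado}.

\section{Combinatorial Data Sets}
\label{comb}

Consider an equivalence relation $\sim$ on $\Z/(2d-2)$ and a set of labels $H$
such that
\begin{itemize}
\item[1)] $\sim$ is non-crossing: the sets of points $\delta_\ell$ belonging to
distinct classes have disjoint convex hulls;
\item[2)] $H$ is a union of classes, each consisting of one odd and one even
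label.
\end{itemize}
In the closed unit disc, join the two points of each class in $H$ by a chord.
For every other class, choose an interior vertex and join it to the points of
the class by a star. By 1), these figures can be drawn disjointly. Collapsing
the unit circle to a point $E$ gives a connected graph $\Gamma$ in an oriented
sphere $\Sph$. We call its faces \emph{cells}.

Let $S_\ell$ be the edge at $\delta_\ell$, directed towards $E$ for even $\ell$
and away from $E$ for odd $\ell$. It is \emph{homoclinic} if $\ell\in H$ and
\emph{landing} otherwise. The corner at $E$ between $S_{\ell-1}$ and $S_\ell$ is
again called the end $e_\ell$, and \eqref{sides} holds for these edges and ends.

\begin{definition}
An \emph{odd chain} is a maximal directed path in $\Gamma$ that crosses no
vertex other than $E$, and crosses $E$ only from $S_{k-1}$ to $S_k$, passing the
end $e_k$. An \emph{even chain} is defined in the same way, but crosses $E$ from
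$S_j$ to $S_{j-1}$, passing $e_j$.
\end{definition}

Every edge lies on exactly one chain of each parity, and every end on exactly
one chain. A chain is either \emph{closed}, that is, a cycle of homoclinic
edges, or \emph{open}, that is, two landing edges with $n\geq0$ homoclinic edges
between them. An odd chain bounds the cell on its left, and an even chain the
cell on its right. The boundary walk of each cell is made up of chains.

\begin{definition}
\label{dataset}
The pair $(\sim,H)$ is a \emph{combinatorial data set} if it satisfies 1), 2)
and
\begin{itemize}
\item[3)] each cell is bounded by one closed chain (a \emph{center cell}), by
one open chain (a \emph{sepal cell}), or by one odd and one even open chain (an
\emph{$\alpha\omega$-cell}).
\end{itemize}
\end{definition}

\begin{remark}
This is the definition in \cite{BD}, where the convex hulls are drawn instead of
the stars. The replacement changes neither the grouping of the ends into cells
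nor their order. The counter-clockwise and clockwise $H$-chains of \cite{BD}
consist of the homoclinic edges of our odd and even chains. Counting parities,
3) lists their five types of cells.
\end{remark}

\begin{definition}
The vector field $\xi_P$ \emph{realizes} $(\sim,H)$ if the following hold. For
$\ell\in H$, the separatrix $s_\ell$ is homoclinic, and $s_\ell=s_{\ell'}$
exactly when $\ell\sim\ell'$. The other separatrices land, and two of them land
at the same root exactly when their labels are equivalent.
\end{definition}

In that case $\Gamma_P$ is a copy of $\Gamma$ with the same cyclic order of
edges at $\infty$. All edges at any other vertex come from $\infty$, so
planarity determines their cyclic order too. The two graphs therefore have the
same boundary walks, and zones correspond to cells with the same chains.

\section{Analytic Data Sets}
\label{anal}

Let $(\sim,H)$ have $s$ $\alpha\omega$-cells and $h$ homoclinic edges. In an
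$\alpha\omega$-cell, let $e_k$ be the last end on the odd chain and $e_j$ the
first end on the even chain. Then $S_k$ and $S_j$ are landing edges, and $(k,j)$
is the label given to the cell in \cite{BD}.

\begin{definition}
An \emph{analytic data set} $A\in\HH^s\times\R_+^h$ assigns a number $\alpha$
with $\operatorname{Im}\alpha>0$ to each $\alpha\omega$-cell and a number
$\tau>0$ to each homoclinic edge. A vector field $\xi_P$ realizing $(\sim,H)$
\emph{realizes} $A$ if $\int\omega_P=\tau$ along each homoclinic separatrix, and
$\int\omega_P=\alpha$ along a path from $e_k$ to $e_j$ in each
$\alpha\omega$-zone.
\end{definition}

The choice of path is immaterial, as Lemma \ref{zones} will confirm.

Give each homoclinic edge its length $\tau$, and each landing edge infinite
length. An open chain then unrolls to a horizontal line, and a closed chain of
total length $T$ to the circle $\R/T\Z$. The edges point to the right, and the
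ends become marked points.

\begin{definition}
The \emph{rectified zone} $R_C$ of a cell $C$ is the following flat surface with
boundary, with coordinate $t$.
\begin{itemize}
\item For a sepal cell, it is the closed half-plane above its chain if the chain
is odd, and below it if the chain is even.
\item For a center cell, it is the corresponding half-plane modulo $T\Z$.
\item For an $\alpha\omega$-cell, it is the strip
$0\leq\operatorname{Im}t\leq\operatorname{Im}\alpha$. The odd chain is the lower
boundary, with $e_k$ at $0$, and the even chain is the upper boundary, with
$e_j$ at $\alpha$.
\end{itemize}
\end{definition}

\section{Vector Fields with the Same Invariants}
\label{uniq}

\begin{lemma}
\label{zones}
Suppose that $\xi_P$ realizes $(\sim,H)$ and $A$. Let $C$ be a cell, and let $Z$
be the corresponding zone with any roots of $P$ removed. There is a continuous
map $F:R_C\to Y_P$ that sends the interior biholomorphically onto $Z$, with
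$F^*\omega_P=dt$. It sends the marked points to $\infty$, and each boundary edge
$S_\ell$ onto $s_\ell$, preserving time.
\end{lemma}

\begin{proof}
Since $Z$ meets no separatrix, the flow $\varphi_x$ of $\xi_P$ is defined on $Z$
for all $x\in\R$. It consists of holomorphic automorphisms of $Z$ that preserve
$\xi_P$. Call a solution of $\dot z=iP(z)$ that is maximal in $Z$ a
\emph{vertical}. In each end of $Z$ there is a vertical that reaches $\infty$ in
finite time, backwards for an odd end and forwards for an even one. Choose one
of these, $c:J\to Z$, so that $J\neq\R$, and put
\[
 \Sigma=\R+iJ,\qquad F(x+iy)=\varphi_x(c(y)).
\]
Then $F$ is holomorphic, $F'=P(F)$, and every curve $y\mapsto F(x+iy)$ is a
vertical.

It follows that $F(\Sigma)$ is a full orbit of the horizontal and vertical flows
in $Z$. Such orbits are open and $Z$ is connected, so $F(\Sigma)=Z$. If
$F(t)=F(t')$, comparing the verticals at $t$ and $t'$ gives
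$J-\operatorname{Im}t=J-\operatorname{Im}t'$. Hence $t'-t$ is real, and it is a
period of $F$ by uniqueness of solutions. Thus $F$ induces a biholomorphism
$\Sigma/\Lambda\to Z$, where $\Lambda\subset\R$ is the group of periods.

The map $F$ is a local isometry from a convex set to the complete space $Y_P$,
so it extends continuously to $\overline\Sigma$. By maximality of the verticals,
$F(\partial\Sigma)\subset\Gamma_P$. Near a boundary point $F$ inverts a
primitive of $\omega_P$, so it maps a small half-disc either to a half-disc
along a separatrix or to an end. Consequently a lower boundary line runs at unit
speed through an odd chain of $Z$, and an upper one through an even chain.
Conversely, if $Z$ has an odd (even) end, the vertical in that end shows that
$J$ is bounded below (above). By 3), $\Sigma$ has exactly one boundary line for
each chain of $C$.

If the chains are open, the boundary values are not periodic, so $\Lambda=0$. If
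the chain is closed, they have minimal period $T$. Then $F(t+T)=F(t)$ near a
boundary point, hence everywhere, and $\Lambda=T\Z$. Finally, when $\Sigma$ is a
strip, the marked points $e_k$ and $e_j$ differ by
$\int_{e_k}^{e_j}\omega_P=\alpha$. So $\overline\Sigma/\Lambda$ is a translate
of $R_C$.
\end{proof}

\begin{corollary}
\label{unique}
If $\xi_P,\xi_Q\in\Xi_d$ both realize $(\sim,H)$ and $A$, then $P=Q$.
\end{corollary}

\begin{proof}
Lemma \ref{zones} gives isomorphisms between corresponding zones. From both
sides of $s_\ell$ they extend to the same time-preserving map onto the
separatrix $s_\ell$ of $Q$. They therefore form a homeomorphism
$\psi:Y_P\to Y_Q$ fixing $\infty$. Away from $\infty$ it is a translation in
rectifying coordinates, so it is biholomorphic. Being injective, it is bounded
near the roots of $P$, and extends to an entire function with a simple pole at
$\infty$. Thus $\psi(z)=az+b$ and $Q(az+b)=aP(z)$. Since $\psi$ preserves the
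direction of $s_0$, we have $a>0$. The coefficients of $z^d$ and $z^{d-1}$ now
give $a=1$ and $b=0$.
\end{proof}

\section{The Structure Theorem}
\label{statement}

\begin{theorem}[Structure Theorem, Branner--Dias \cite{BD}]
\label{main}
Let $d\geq2$. For every combinatorial data set $(\sim,H)$ and every
$A\in\HH^s\times\R_+^h$, exactly one vector field in $\Xi_d$ realizes both
$(\sim,H)$ and $A$.
\end{theorem}

Uniqueness is Corollary \ref{unique}. Existence takes three steps:
\begin{itemize}
\item[1.] Glue the rectified zones into a complete planar surface $(\M,\omega)$.
\item[2.] Show that any such surface with the right zero of $\omega$ comes from
a polynomial.
\item[3.] Normalize the polynomial and read off its invariants.
\end{itemize}

\section{Construction of $\M$}
\label{surface}

Each edge of $\Gamma$ occurs twice in the boundaries of the rectified zones,
once on a lower boundary and once on an upper boundary. Identify its two copies
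by translation, identify all marked points to one point $E$, and call the result
$\M$.

The half-discs at $e_\ell$ and $e_{\ell+1}$ are glued along $S_\ell$. So a
neighborhood of $E$ is a cone of angle $2\pi(d-1)$, on which a branch of
$t^{1/(d-1)}$ is a chart when $t$ is measured from the marked points. Elsewhere
$t$ itself is a chart. Thus $\M$ is a Riemann surface, and $dt$ defines a
holomorphic form $\omega$ with order $d-2$ at $E$ and no zeros elsewhere.

Let $V\subset\Sph$ be the finite set consisting of the vertices of $\Gamma$
other than $E$, together with one point in each center cell.

\begin{lemma}
\label{model}
The metric $|\omega|$ is complete. There is a homeomorphism
$\M\to\Sph\setminus V$ that matches the edges and the ends with the same labels.
\end{lemma}

\begin{proof}
Choose $r>0$ with $4r$ smaller than every $\tau$ and every
$\operatorname{Im}\alpha$. A closed ball of radius $r$ either lies in the closed
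cone of radius $2r$ about $E$, or is a Euclidean disc, possibly straddling one
edge. All these balls are compact, so the metric is complete.

Since $\Gamma$ is connected, $\Sph$ is obtained by gluing one closed polygon for
each cell, whose sides are the edges of its boundary walk. Each $R_C$ also
becomes such a polygon, with the same sides in the same order, once we add two
boundary points to a strip, one boundary point to a half-plane, or one interior
point to a half-cylinder. Identify each edge of $\M$ homeomorphically with the
corresponding edge of $\Gamma$, and extend radially over the polygons. These
maps agree along the edges, and the added points correspond to $V$.
\end{proof}

\section{$\M$ Isomorphic to a Punctured Sphere}
\label{sphere}

\begin{proposition}
\label{key}
Let $X$ be a connected Riemann surface homeomorphic to an open subset of the
sphere. Let $\omega$ be a holomorphic $1$-form on $X$ with order $d-2$ at a
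point $E$ and no zeros elsewhere, and suppose that $|\omega|$ is complete. Then
there are a polynomial $f$ of degree $d$ and a biholomorphism
$X\to\rs\setminus f^{-1}(0)$ that takes $E$ to $\infty$ and $\omega$ to
$dz/f(z)$.
\end{proposition}

\begin{proof}
By Theorem \ref{koebe} and a M\"obius transformation, we may assume that
$X=\rs\setminus K$ and $E=\infty$, where $K$ is a compact subset of the unit
disc $\D$. Write $\omega=dz/f(z)$. The function $f$ is holomorphic and nonzero
on $\C\setminus K$, and has a pole of order $d$ at $\infty$.

For $z\in\D\setminus K$, let $\rho(z)$ be the $|\omega|$-distance from $z$ to
the unit circle. By completeness, closed bounded subsets of $X$ are compact
(Hopf--Rinow). Hence $\rho(z)\to\infty$ as $z\to K$.

Solve $\gamma'=f(\gamma)$, $\gamma(0)=z$, in complex time. The solution is a
local isometry. So if it is defined on a disc $|t|<r$ with $r<\rho(z)$, its
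values lie in the closed ball of radius $r$ about $z$. That ball is a compact
subset of $\D\setminus K$, so the solution continues to a larger disc. Therefore
$\gamma$ is defined on $|t|<\rho(z)$ and takes its values in $\D$. Cauchy's
estimate gives
\begin{equation}
\label{estimate}
 |f(z)|=|\gamma'(0)|\leq\frac{1}{\rho(z)}.
\end{equation}

Extend $f$ by $0$ on $K$. The extension is continuous by \eqref{estimate}, and
hence entire by Theorem \ref{rado}. It has a pole of order $d$ at $\infty$, so
it is a polynomial of degree $d$. Its zero set is $K$.
\end{proof}

\begin{remark}
\label{norado}
Liouville's theorem can replace Rad\'o's in the last step. By \eqref{estimate},
the map $f:X\to\rs\setminus\{0\}$ is proper. Let $Q$ be the polynomial part of
$f$ at $\infty$. Then $g=f-Q$ is bounded on $X$ and vanishes at $\infty$. The
product of the values of $g$ on $f^{-1}(w)$, taken with multiplicity, is a
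bounded holomorphic function of $w\in\rs\setminus\{0\}$. It vanishes at
$\infty$, hence identically. So $g$ has a zero in every fiber, and $f=Q$ on $X$.
Now $\partial K\subset Q^{-1}(0)$ is finite, which gives $K=Q^{-1}(0)$.
\end{remark}

\section{Proof of the Structure Theorem}
\label{final}

By Lemma \ref{model}, Proposition \ref{key} applies to $(\M,\omega)$. An affine
change of coordinate makes the resulting vector field monic and centered. We
obtain $\xi_P\in\Xi_d$ and a biholomorphism
\[
 \Phi:\M\to Y_P,\qquad \Phi(E)=\infty,\qquad \Phi^*\omega_P=\omega.
\]

The edges of $\M$ are the horizontal trajectories at $E$, so $\Phi$ maps them
onto the separatrices, preserving direction. In particular $\Phi(S_0)=s_j$ for
some even $j$. Rotation by the $(d-1)$-st root of unity $\delta_j^{-1}$
preserves $\Xi_d$, so we may assume that $\Phi(S_0)=s_0$. The rule \eqref{sides}
holds on both surfaces. Going around $E$, we find that $\Phi(S_\ell)=s_\ell$ for
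every $\ell$, and that $\Phi$ respects the labels of the ends.

Lemma \ref{model} lets us regard $\Phi$ as a homeomorphism
$\Sph\setminus V\to\rs\setminus P^{-1}(0)$. A homeomorphism between the
complements of finite sets in two spheres extends to a homeomorphism of the
spheres. So $\Phi$ extends, maps $V$ bijectively onto $P^{-1}(0)$, and carries
$\Gamma$ onto $\Gamma_P$. Each class in $H$ thus gives a homoclinic separatrix.
The separatrices of any other class land at the image of its vertex, and
distinct classes give distinct roots. Hence $\xi_P$ realizes $(\sim,H)$.

Finally, $\omega$ has integral $\tau$ along each homoclinic edge. In each strip
it has integral $\alpha$ along the segment $[0,\alpha]$, which joins $e_k$ to
$e_j$. Since $\Phi^*\omega_P=\omega$, the vector field $\xi_P$ realizes $A$.
Together with Corollary \ref{unique}, this proves Theorem \ref{main}. \qed

\begin{thebibliography}{DES}

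\bibitem[AS]{AS} L.~V. Ahlfors and L.~Sario, \emph{Riemann Surfaces}, Princeton
University Press, 1960.

\bibitem[Boi]{Boi} C.~Boissy, Connected components of the strata of the moduli
space of meromorphic differentials, \emph{Comment. Math. Helv.} 90 (2015),
255--286; arXiv:1211.4951.

\bibitem[BD]{BD} B.~Branner and K.~Dias, Classification of complex polynomial
vector fields in one complex variable, \emph{J. Difference Equ. Appl.} 16
(2010), 463--517; arXiv:0905.2293.

\bibitem[BS]{BS} T.~Bridgeland and I.~Smith, Quadratic differentials as
stability conditions, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 121 (2015),
155--278; arXiv:1302.7030.

\bibitem[DG]{DG} K.~Dias and A.~Garijo, On the separatrix graph of a rational
vector field on the Riemann sphere, arXiv:2010.00066.

\bibitem[DES]{DES} A.~Douady, F.~Estrada and P.~Sentenac, \emph{Champs de
vecteurs polynomiaux sur $\C$}, unpublished manuscript, 2005.

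\bibitem[GR]{GR} J.~Godin and C.~Rousseau, Generic complex polynomial vector
fields with real coefficients, arXiv:2407.03287.

\bibitem[Hem]{Hem} G.~V.~V. Hemasundar, Koebe's general uniformisation theorem
for planar Riemann surfaces, \emph{Ann. Polon. Math.} 100 (2011), 77--85.

\bibitem[Hub]{Hub} A.~Huber, On subharmonic functions and differential geometry
in the large, \emph{Comment. Math. Helv.} 32 (1957), 13--72.

\bibitem[Jen]{Jen} J.~A. Jenkins, \emph{Univalent Functions and Conformal
Mapping}, Springer, 1958.

\bibitem[KR]{KR} M.~Klime\v{s} and C.~Rousseau, Remarks on rational vector
fields on $\mathbb{CP}^1$, arXiv:1909.09439.

\bibitem[Oss]{Oss} R.~Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed.,
Dover, 1986.

\bibitem[Rad]{Rad} T.~Rad\'o, \"Uber eine nicht fortsetzbare Riemannsche
Mannigfaltigkeit, \emph{Math. Z.} 20 (1924), 1--6.

\bibitem[Rud]{Rud} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed.,
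McGraw-Hill, 1987.

\bibitem[Str]{Str} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}
\end{document}
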